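# The second basic identity for function fields via regular test functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamacher and Kim computed the Hecke action on the cohomology of Igusa varieties attached to a division algebra of index $n$ over a function field of characteristic $p>n$. We give a simpler proof, which needs no condition on $n$, and we correct the normalisation of the formula. A test function at an auxiliary place removes all singular conjugacy classes from the trace formula, and Lang's theorem counts the fixed points that remain.

## 1. Introduction

For certain unitary Shimura varieties, the *second basic identity* of Harris–Taylor and Shin describes the cohomology of Igusa varieties through Jacquet modules and the Jacquet–Langlands correspondence (*cf.* [HT01, Thm. V.5.4], [Shi12]). Over function fields, Igusa varieties were constructed by Neupert [Neu16] for constant groups and by Hamacher and Kim [HK] in general. More recently, Li-Huerta [LH26] related them to a global analogue of the Fargues–Fontaine curve. The main theorem of [HK] is the second basic identity for division algebras of index $n<p$, and we know of no other proof of it.

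In this paper we prove that identity for every $n$ (*cf.* Thm. 1.1), working only with regular semisimple conjugacy classes. No result of [HK] is assumed.

### The identity for division algebras

Let $F$ be the function field of a smooth projective geometrically connected curve $C/\mathbb F_q$ of characteristic $p$, with adèle ring $\mathbb A$. Let $D$ be a central division algebra of dimension $n^2$ over $F$, and put $G=D^\times$. Fix a finite set $\mathbf x$ of places where $D$ splits. For $x\in\mathbf x$ fix $b_x\in\mathrm{GL}_n(\breve F_x)$, where $\breve F_x$ is the completed maximal unramified extension of $F_x$. We assume
$$\sum_{x\in\mathbf x}\operatorname{ord}_x\det b_x=0, \tag{1.0.1}$$
since otherwise no shtuka has these localisations. Let $J_x$ be the $\sigma$-centraliser of $b_x$. The group $\mathbb J=G(\mathbb A^{\mathbf x})\times\prod_xJ_x$ acts on the Igusa variety $\mathrm{Ig}$ (*cf.* §3.1).

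Let $\Xi$ be the group generated by an idèle $\xi$ of non-zero degree. The quotient $G(F)\Xi\backslash G(\mathbb A)$ is compact, and we write $\mathscr A$ for its space of locally constant functions. It is a direct sum of irreducible representations $\pi$, each occurring once [BR17, Thm. 3.3]. We fix a prime $\ell\ne p$ and identify $\overline{\mathbb Q}_\ell$ with $\mathbb C$.

The group $J_x$ is an inner form of the centraliser $M_x$ of the Newton cocharacter of $b_x$. Let $e(J_x)$ be its Kottwitz sign, and let $\mathrm{LJ}$ be the Jacquet–Langlands map from virtual representations of $M_x$ to those of $J_x$ (*cf.* §5.1). Let $P_x=M_xN_x$ be the parabolic subgroup for which the Newton cocharacter has positive weights on $\operatorname{Lie}N_x$, and put $\delta_x(m)=|\det(\operatorname{Ad}m\mid\operatorname{Lie}N_x)|$. With unnormalised Jacquet modules, we set
$$\operatorname{Red}(\pi)=\pi^{\mathbf x}\otimes\bigotimes_{x\in\mathbf x}\mathrm{LJ}\big(\delta_x^{-1}\otimes(\pi_x)_{N_x}\big).$$

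**Theorem 1.1** (*cf.* §6.1). *For every $n$ and every $\varphi\in C_c^\infty(\mathbb J/\Xi)$,*
$$\sum_i(-1)^i\operatorname{tr}\big(\varphi\mid \mathrm H^i_c(\mathrm{Ig}/\Xi,\overline{\mathbb Q}_\ell)\big)=\prod_{x\in\mathbf x}e(J_x)\cdot\sum_{\pi\subset\mathscr A}\operatorname{tr}\big(\varphi\mid\operatorname{Red}(\pi)\big),$$
*and only finitely many $\pi$ contribute.*

For $n<p$ this is [HK, Thm. 1.6, Thm. 9.4], with a necessary correction. The definition of $\operatorname{Red}$ printed there omits the modulus character and includes the Kottwitz sign a second time. Rmk. 6.2 explains why it must be changed.

### Regular fixed points

Call a test function *regular* if, at some place $v\notin\mathbf x$, all elements of its support have separable characteristic polynomial. Such functions suffice to prove Thm. 1.1 (*cf.* Prop. 5.4), and their fixed points have a simple description.

**Proposition 1.2** (*cf.* Prop. 4.3). *Suppose that $\gamma\in\mathbb J$ has separable characteristic polynomial at some place $v\notin\mathbf x$. Then $\gamma$ fixes a point of $\mathrm{Ig}(\overline{\mathbb F}_q)$ if and only if it has the characteristic polynomial of some $a\in D^\times$. In that case its fixed points form a torsor under the idèle class group of $F(a)$.*

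Thus the Lefschetz and Selberg trace formulas involve the same tori with the same volumes, and they can be compared term by term.

### Relation to earlier work

The proof in [HK] passes through the classification of global isoshtukas, Kottwitz–Igusa triples and Tamagawa numbers. It then transfers singular orbital integrals, using a characterisation of orbital integrals by germ expansions, which is where $n<p$ enters. None of these steps is needed here. We also replace the constancy theorem [HK, Thm. 2.11], whose proof uses affine Grassmannians and $v$-descent, by a matrix computation (Lem. 2.2). Like [HK], we rely on Lau's finiteness theorem, Fujiwara's trace formula, and standard local results on characters and regular orbital integrals.

The comparison of the two trace formulas and the removal of the Frobenius twist follow [HT01, Ch. V] and [Shi09]. Regular functions at an auxiliary place are an idea of Flicker and Kazhdan [FK88, Fli90], and Kret and Shin [KS23] use a version of it for classical Igusa varieties. Lem. 2.2 is a special case of [HK, Prop. 2.12], and splitting off the smallest slope is a classical device (*cf.* [Zin01]). The passage from that lemma to finite-level Igusa varieties follows the plan of [HK, Prop. 2.15, Lem. 2.17]. Lem. 4.1 belongs to Lang's geometric class field theory (*cf.* [Ser59, Ch. VI]).

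## 2. Two lemmas on Igusa covers

**2.1. Setup.** Put $k=\overline{\mathbb F}_q$. Let $V\supset k$ be a valuation ring, of any rank, with algebraically closed fraction field $\Omega$. For a matrix $X$ over $\Omega$, let $|X|$ be the largest absolute value of an entry. For a matrix $X$ over $\Omega((\varpi))$, let $X_j$ be the coefficient of $\varpi^j$. The Frobenius $\sigma$ raises coefficients to the $q$-th power. In this section $q$ may be any power of $p$.

**Lemma 2.2.** *Let $b\in\mathrm{GL}_h(k((\varpi)))$, $b'\in\mathrm{GL}_h(V((\varpi)))$ and $g\in\mathrm{GL}_h(\Omega((\varpi)))$ satisfy $b'=gb\sigma(g)^{-1}$. If the special fibre of $b'\sigma$ has the same Newton polygon as $b\sigma$, then $g\in\mathrm{GL}_h(V((\varpi)))$.*

*Proof.* We use induction on $h$. We may replace $b\sigma$ and $b'\sigma$ by a common power, and multiply both by a power of $\varpi$. By the Dieudonné–Manin classification we may thus assume $b=\operatorname{diag}(1_m,d)$, where $m\ge1$ and $d$ is diagonal with positive powers of $\varpi$ as entries. We are also free to multiply $g$ on the left by elements of $\mathrm{GL}_h(V((\varpi)))$, changing $b'$ accordingly.

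We first arrange that $g\in\mathrm{GL}_h(\Omega[[\varpi]])$. Scale $g$ so that it has no poles. If $g_0$ is singular, it is killed by a non-zero row vector, which we may scale to be the first row of some $u\in\mathrm{GL}_h(V)$. Replacing $g$ by $\operatorname{diag}(\varpi^{-1},1,\dots,1)ug$ creates no poles and lowers $\operatorname{ord}_\varpi\det g$. After finitely many steps $g_0$ is invertible. Then $b'$ has no poles, so its entries lie in $V[[\varpi]]$.

Let $X$ consist of the first $m$ rows of $g^{-1}$, and $Y$ of the first $m$ columns of $g$. Then $\sigma(X)=Xb'$. Comparing coefficients shows, by induction on $j$, that $|X_j|^q\le\max(|X_j|,1)$ and hence $|X_j|\le1$. So $X$ has entries in $V[[\varpi]]$.

For $j\ge1$ we have
$$b'\sigma(b')\cdots\sigma^{j-1}(b')=gb^j\sigma^j(g)^{-1}\equiv Y_0\,\sigma^j(X_0)\pmod\varpi .$$
In the special fibre, the slope zero part meets the standard lattice in a direct summand of rank $m$ on which $b'\sigma$ is bijective. So $Y_0\sigma^j(X_0)$, which has entries in $V$, has rank at least $m$ over the residue field. Taking $m\times m$ minors gives
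$$|{\wedge^m}Y_0|\cdot|{\wedge^m}X_0|^{q^j}=1.$$
The cases $j=1,2$ yield $|{\wedge^m}X_0|=1$. Hence $X$ consists of the first $m$ rows of some $u\in\mathrm{GL}_h(V[[\varpi]])$. Replacing $g$ by $ug$, we obtain
$$g^{-1}=\begin{pmatrix}1&0\\y&w\end{pmatrix},\qquad b'=\begin{pmatrix}1&0\\c&d'\end{pmatrix},\qquad d'=w^{-1}d\sigma(w),\qquad y=d\sigma(y)-wc .$$
By induction $w\in\mathrm{GL}_{h-m}(V((\varpi)))$. As $d\equiv0\pmod\varpi$, the last equation shows successively that all $y_j$ have entries in $V$. ∎

**Lemma 2.3.** *Let $Y\to S$ be an integral morphism of perfect schemes. Suppose that a profinite group $\Gamma$ acts continuously on $Y$ over $S$, and simply transitively on each non-empty geometric fibre. Then $Y$ is a profinite étale $\Gamma$-torsor over a closed perfect subscheme of $S$.*

*Proof.* We may assume $S=\operatorname{Spec}R$ and $Y=\operatorname{Spec}A$, and replace $R$ by its image in $A$. For an open subgroup $K\subset\Gamma$, the geometric points of $\operatorname{Spec}A^K$ are the $K$-orbits of those of $Y$. This is standard for finite groups and passes to the limit.

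Hence $\operatorname{Spec}A^\Gamma\to S$ is a universal homeomorphism of perfect schemes, and so an isomorphism [BS17, Lem. 3.8]. If $K$ is normal, then $\Gamma/K$ acts freely on the geometric points of $\operatorname{Spec}A^K$. This scheme is therefore a finite étale $\Gamma/K$-torsor over its quotient $S$. Finally, $A=\bigcup_KA^K$. ∎

## 3. The Igusa variety and its Hecke action

**3.1. Bundles with full level structure.** Let $\breve F=F\otimes_{\mathbb F_q}k$, with adèle ring $\breve{\mathbb A}$ and Frobenius $\sigma$ acting through $k$. By Tsen's theorem $G_{\breve F}\cong\mathrm{GL}_n$. Choose a maximal order $\mathscr D$ of $D$ over $C$ with $\mathscr D_x=\mathrm M_n(O_x)$ for $x\in\mathbf x$.

For a perfect $k$-algebra $R$, let $\mathscr B(R)$ be the set of isomorphism classes of pairs $(\mathscr V,\eta)$. Here $\mathscr V$ is a locally free right $\mathscr D\otimes R$-module of rank one, and $\eta$ trivialises its completions at all places of $F$. By Beauville–Laszlo gluing, $g\in G(\breve{\mathbb A})$ acts on the right of $\mathscr B$, replacing $\eta$ by $\eta g$ and modifying $\mathscr V$ accordingly. We have $\mathscr B(k)=G(\breve F)\backslash G(\breve{\mathbb A})$. The functor $\mathscr B$ is defined over $\mathbb F_q$. Its Frobenius $\mathrm{Fr}$ acts on $\mathscr B(k)$ as $\sigma$, and satisfies $\mathrm{Fr}(yg)=\mathrm{Fr}(y)\sigma(g)$.

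Choose a point $\bar x$ of $C_k$ above each $x\in\mathbf x$. Let $\mathbf b\in G(\breve{\mathbb A})$ have component $b_x$ at $\bar x$ and $1$ elsewhere. Then
$$\mathrm{Ig}=\{y\in\mathscr B:\mathrm{Fr}(y)=y\mathbf b\},\qquad \mathbb J=\{g\in G(\breve{\mathbb A}):g\mathbf b=\mathbf b\sigma(g)\}.$$
The first equation says that $\mathscr V$ carries a shtuka structure $\tau$, with legs $\bar x$, which $\eta$ identifies with $\mathbf b\sigma$. So $\mathrm{Ig}$ is the perfection of the Igusa variety defined in [HK, §4.16], and it has the same cohomology.

Clearly $\mathbb J$ preserves $\mathrm{Ig}$. Translation by $g\in G(\breve{\mathbb A})$ identifies the objects attached to $\mathbf b$ and to $g^{-1}\mathbf b\sigma(g)$. In particular, allowing several legs above one place gives nothing new.

The degree of the reduced norm is a $\sigma$-invariant homomorphism $\deg\colon G(\breve{\mathbb A})\to\mathbb Z$. It induces a locally constant function on $\mathscr B$, and (1.0.1) says that $\deg\mathbf b=0$. We identify $Y:=\mathrm{Ig}/\Xi$ with the part of $\mathrm{Ig}$ where $0\le\deg<|\deg\xi|$.

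**3.2. Frobenius as a Hecke operator.** By the Dieudonné–Manin classification, we may take $b_x\in\mathrm{GL}_n(F_x)$ block diagonal, with one block for each slope, in decreasing order of slopes. We may also assume that some power of each block is a power of the uniformiser $\varpi_x$. Then $M_x$ is block diagonal and $P_x$ is block upper triangular. Fix a sufficiently divisible integer $r>0$ and put
$$z=\mathbf b\,\sigma(\mathbf b)\cdots\sigma^{r-1}(\mathbf b).$$
This element is trivial outside $\mathbf x$. Its component $z_x$ is the scalar $\varpi_x^{r\lambda/\deg x}$ on the block of slope $\lambda$.

An element commuting with $\mathbf b\sigma$ commutes with $(\mathbf b\sigma)^r=z\sigma^r$. Comparing valuations of matrix entries, we see that it commutes with $z$ and is fixed by $\sigma^r$. The same argument works over any algebraically closed extension of $k$, so $\mathbb J$ does not grow under such an extension. It also follows that $z$ is central in $\mathbb J$, and that $\mathrm{Ig}$ and its $\mathbb J$-action are defined over $\mathbb F_{q^r}$. Iterating the equation of $\mathrm{Ig}$ gives
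$$\mathrm{Fr}^r(y)=yz\qquad(y\in\mathrm{Ig}). \tag{3.2.1}$$

**Proposition 3.3.** *There is a compact open subgroup $\Gamma\subset\mathbb J$ with the following property. For every open $K\subset\Gamma$, the quotient $Y_K=Y/K$ is the perfection of a separated scheme of finite type, defined over $\mathbb F_{q^r}$, and $Y\to Y_K$ is a profinite étale $K$-torsor.*

*Proof.* Consider $\mathscr D$-shtukas $(\mathscr V,\tau)$ with legs $\bar x$ and $0\le\deg<|\deg\xi|$, whose modification at $\bar x$ is bounded by the relative position of $b_x$. As $D$ is a division algebra split at the legs, they form a stack of finite type [Lau07, Prop. 1.11].

Add a level structure along a large finite subscheme $\mathfrak n\subset C\setminus\mathbf x$. The result is a separated scheme of finite type. Indeed, a bounded open family of vector bundles with large level structure is a quasi-projective scheme [Var04, Lem. 3.1], and the $\mathscr D$-action and $\tau$ are parametrised by a separated scheme over it.

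Let $S$ be the perfection of the locus where the Newton polygon at each $x$ is that of $b_x$. This locus is locally closed, by semicontinuity of Newton polygons [HV11, §7]. Let $\Gamma\subset\mathbb J$ consist of the elements that are units of the completed order at every place and are congruent to $1$ modulo $\mathfrak n$.

The forgetful map $Y\to S$ is affine, because $Y$ is closed in the affine $S$-scheme of all trivialisations $\eta$ extending the level structure. By §3.2, the group $\Gamma$ acts simply transitively on its non-empty geometric fibres.

Now take $V\subset\Omega$ as in §2.1, a point of $S(V)$, and a lift $\eta\in Y(\Omega)$. At a point of $C_k$ above a place $w$, the completion of $\mathscr V$ is free of rank $n^2$ over $V[[\varpi_w]]$. Over $\Omega$, the trivialisation $\eta$ identifies $\tau^{\deg w}$ with an operator defined over $k$. The special fibre has the same Newton polygon: for $w\in\mathbf x$ by the definition of $S$, and otherwise because all slopes vanish. By Lem. 2.2, the matrix of $\eta$ lies in
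$$\mathrm{GL}_{n^2}(V((\varpi_w)))\cap\mathrm{GL}_{n^2}(\Omega[[\varpi_w]])=\mathrm{GL}_{n^2}(V[[\varpi_w]]).$$
So $\eta$ extends over $V$. By the valuative criterion $Y\to S$ is universally closed, and being affine it is integral. Now apply Lem. 2.3 over $\mathbb F_{q^r}$, noting that perfection does not change the category of finite étale covers. ∎

**3.4. The action on cohomology.** Put $H^i=\varinjlim_K\mathrm H^i_c(Y_K,\overline{\mathbb Q}_\ell)$. An element $g\in\mathbb J$ acts by pull-back along $y\mapsto yg$. By Prop. 3.3, the $K$-invariants are $\mathrm H_c^i(Y_K,\overline{\mathbb Q}_\ell)$, so $H^i$ is admissible. We write $\operatorname{tr}(f\mid H)$ for the alternating sum of traces.

A function $f\in C_c^\infty(\mathbb J)$ acts in the same way as $\varphi=\sum_{\zeta\in\Xi}f(\zeta\,\cdot)$, and every $\varphi\in C_c^\infty(\mathbb J/\Xi)$ has this form. We therefore work with $f$. Its Frobenius twists are $f_s(g)=f(gz^{-s})$, for $s\in\mathbb Z$.

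**Proposition 3.5.** *Let $f\in C_c^\infty(\mathbb J)$ be bi-invariant under an open subgroup $K\subset\Gamma$. For $s\gg0$,*
$$\operatorname{tr}(f_s\mid H)=\operatorname{vol}(K)\sum_{y\in Y(k)/K}\ \sum_{\gamma\in\mathbb J,\ y\gamma=y}f_s(\gamma),$$
*and the sum is finite.*

*Proof.* We may take $f=\mathbf 1_{KgK}$. Let $c_1,c_2\colon Y_{K\cap gKg^{-1}}\to Y_K$ be induced by $y\mapsto yg$ and $y\mapsto y$. By (3.2.1), the function $f_s$ acts on $K$-invariants as $\operatorname{vol}(K)\,c_{2!}(\mathrm{Fr}^{rs}c_1)^*$.

Fujiwara's theorem concerns correspondences of separated schemes of finite type over a finite field, with $c_1$ proper and $c_2$ quasi-finite. It states that after a large Frobenius twist the fixed points are finite in number, and the trace on $\mathrm{R}\Gamma_c$ is the sum of the traces on their stalks ([Fuj97, Cor. 5.4.5], [Var07, Thm. 2.3.2]). Our $c_i$ descend to finite morphisms between models of finite type, which have the same étale sites. The map $c_{2!}$ sums over fibres, so each fixed point contributes $1$.

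The fixed points above $yK$ correspond to the cosets $hK\subset Kgz^sK$ with $yhK=yK$. As $K$ acts freely, each such coset contains exactly one $\gamma$ with $y\gamma=y$. ∎

## 4. Parametrising regular fixed points

For a finite separable field extension $E/F$, put $\breve E=E\otimes_F\breve F$ and $\breve{\mathbb A}_E=E\otimes_F\breve{\mathbb A}$. Let $X/\mathbb F_q$ be the smooth projective curve with function field $E$. The degree of an element of $\breve{\mathbb A}_E^\times$ is the sum of its valuations at all points of the possibly disconnected curve $X_k$.

**Lemma 4.1.** *The endomorphism $t\mapsto\sigma(t)/t$ of $\breve E^\times\backslash\breve{\mathbb A}_E^\times$ has kernel $E^\times\backslash\mathbb A_E^\times$. Its image is the group of classes of degree zero.*

*Proof.* The image clearly has degree zero. Conversely, let $\beta$ have degree zero; we modify it by elements of the image. As $\sigma$ permutes the components of $X_k$ cyclically, we can give $\beta$ degree zero on each component. By Lang's theorem for $\operatorname{Pic}^0_{X/\mathbb F_q}$, we can then make its divisor principal. Now its class is represented by a unit idèle. Every unit idèle has the form $\sigma(t)/t$, by Lang's theorem for the unit groups of the finite subschemes of $X$ and passage to the limit.

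Suppose next that $\sigma(t)/t=e\in\breve E^\times$. Some power $\sigma^m$ fixes the divisor of $t$. Then $\sigma^m(t)/t$ is a locally constant function on $X_k$, so it lies in a finite $\sigma$-stable group. Hence $t$ has a finite orbit, and is fixed by some $\sigma^{m'}$. Thus $e$ has norm one in the cyclic Galois $E$-algebra $E\otimes_{\mathbb F_q}\mathbb F_{q^{m'}}$. Hilbert's Theorem 90 gives $e=\sigma(e')/e'$ with $e'\in\breve E^\times$, and then $t/e'\in\mathbb A_E^\times$. ∎

**4.2. Regular elements.** Characteristic polynomials are always reduced ones, and we write $\gamma\sim g$ when $\gamma$ and $g$ have the same one. An element is *regular* if its characteristic polynomial $\Phi$ is separable.

By the Skolem–Noether theorem, regular elements of a central simple algebra with the same $\Phi$ are conjugate. Suppose that they lie in $\mathrm{GL}_n(O)$ for a complete discrete valuation ring $O$, and that the discriminant of $\Phi$ is a unit. Then they are conjugate under $\mathrm{GL}_n(O)$, since each makes $O^n$ a free module of rank one over $O[T]/\Phi$. Consequently, two elements of $G(\mathbb A^{\mathbf x})$, or of $G(\breve{\mathbb A})$, with the same separable $\Phi\in F[T]$ are conjugate.

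The centraliser of a regular semisimple element of $G(F_w)$, $M_x$ or $J_x$ is the unit group of an étale algebra. We always give its maximal compact subgroup volume $1$. With fixed Haar measures on the ambient groups, this defines the orbital integrals $O_\gamma$. For $L\in\{M_x,J_x,\mathbb J\}$ we put
$$O^L_g(f)=\sum_{[\gamma]\subset L,\ \gamma\sim g}O_\gamma(f),$$
where $[\gamma]$ runs over conjugacy classes of $L$. For regular $a\in D^\times$ we put $\mu(a)=\operatorname{vol}(E^\times\Xi\backslash\mathbb A_E^\times)$, where $E=F(a)$.

**Proposition 4.3.** *Let $\gamma\in\mathbb J$ be regular at some place $v\notin\mathbf x$. Then $\mathrm{Ig}(k)^\gamma$ is non-empty if and only if $\gamma\sim a$ for some $a\in D^\times$. In that case, with $E=F(a)$, the centraliser $\mathbb J_\gamma\cong\mathbb A_E^\times$ acts transitively on $\mathrm{Ig}(k)^\gamma$ with stabiliser $E^\times$.*

*Proof.* If $\eta\in G(\breve{\mathbb A})$ represents a fixed point, then $\eta\gamma\eta^{-1}\in G(\breve F)$. So the characteristic polynomial $\Phi$ of $\gamma$ lies in $\breve F[T]$. As $\sigma(\gamma)=\mathbf b^{-1}\gamma\mathbf b$, it lies in $F[T]$. It is separable by the condition at $v$.

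Put $E=F[T]/\Phi$. For $w\notin\mathbf x$, the element $\gamma_w$ embeds $E\otimes F_w$ as a maximal étale subalgebra of $D_w$, so each of its factors splits $D_w$. For $w\in\mathbf x$ the algebra $D_w$ is already split. By the Hasse principle, every field factor of $E$ splits $D$, and so has degree divisible by $n$. Hence $E$ is a splitting field of degree $n$, and it embeds in $D$. The image of $T$ is the required $a$.

Conversely, suppose that $\gamma\sim a$. By §4.2 there is $\eta_0\in G(\breve{\mathbb A})$ with $\eta_0\gamma\eta_0^{-1}=a$. Put $\beta=\eta_0\mathbf b\sigma(\eta_0)^{-1}$. Since $\gamma\in\mathbb J$ and $\sigma(a)=a$, the element $\beta$ commutes with $a$. So $\beta\in\breve{\mathbb A}_E^\times$, and $\deg\beta=\deg\mathbf b=0$.

Applying §4.2 over $\breve F$, we see that every point of $\mathscr B(k)^\gamma$ has a representative $\eta$ with $\eta\gamma\eta^{-1}=a$, unique up to $\breve E^\times$. These $\eta$ are the elements $t\eta_0$ with $t\in\breve{\mathbb A}_E^\times$. Such a point lies in $\mathrm{Ig}$ exactly when $\eta\mathbf b\sigma(\eta)^{-1}=t\beta\sigma(t)^{-1}$ lies in $G(\breve F)$, that is, in $\breve E^\times$. Therefore
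$$\mathrm{Ig}(k)^\gamma=\{t\in\breve E^\times\backslash\breve{\mathbb A}_E^\times:\ \sigma(t)/t=\beta\}.$$
Likewise, $\eta_0^{-1}t\eta_0$ lies in $\mathbb J$ exactly when $\sigma(t)=t$. So $\mathbb J_\gamma=\eta_0^{-1}\mathbb A_E^\times\eta_0$, and it acts on the displayed set by multiplication. Lem. 4.1 finishes the proof. ∎

**Corollary 4.4.** *If $f\in C_c^\infty(\mathbb J)$ is regular, then for $s\gg0$*
$$\operatorname{tr}(f_s\mid H)=\sum_{[a]}\sum_{\zeta\in\Xi}\mu(a)\,O^{\mathbb J}_{\zeta a}(f_s),$$
*where $[a]$ runs over the regular conjugacy classes of $D^\times$.*

*Proof.* Consider the pairs $(y,\gamma)\in Y(k)\times\mathbb J$ with $y\gamma=y$. The group $\mathbb J$ acts on them by $(y,\gamma)h=(yh,h^{-1}\gamma h)$. By Prop. 3.5, the trace is $\operatorname{vol}(K)$ times the sum of $f_s(\gamma)$ over the $K$-orbits of pairs. Only pairs with $\gamma_v$ regular contribute.

For each pair there is a unique $\zeta\in\Xi$ such that $\zeta^{-1}\gamma$ fixes the lifts of $y$ to $\mathrm{Ig}(k)$. By Prop. 4.3, the $\mathbb J$-orbits of pairs with $\gamma_v$ regular correspond bijectively to the triples $([a],\zeta,[\gamma])$ with $\gamma\sim\zeta a$. The orbit of a triple is $E^\times\Xi\backslash\mathbb J$. As $K$ acts freely on it, its contribution is
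$$\int_{E^\times\Xi\backslash\mathbb J}f_s(h^{-1}\gamma h)\,dh=\mu(a)\,O_\gamma(f_s).\qquad∎$$

## 5. Harmonic analysis on the regular set

**5.1. Background on characters.** Fix $x\in\mathbf x$. We write $G_x=\mathrm{GL}_n(F_x)$ and drop the index from $J,M,N,\delta$. If $J=\prod_i\mathrm{GL}_{r_i}(\Delta_i)$ with division algebras $\Delta_i$, then $e(J)=(-1)^{n-\sum r_i}$. The following results hold in every characteristic.

Let $L\in\{G_x,M,J\}$, and let $\rho$ be a representation of $L$ of finite length. Its character is a locally integrable function $\Theta_\rho$ ([Lem96], [Bad03], [Lem04]). So the Weyl integration formula gives
$$\operatorname{tr}(f\mid\rho)=\int|D_L(h)|\,\Theta_\rho(h)\,O_h(f)\,dh. \tag{5.1.1}$$
Here $D_L$ is the Weyl discriminant. The integral is over the regular semisimple classes of $L$, with the measure induced locally from their centralisers.

Regular semisimple elements $m\in M$ and $j\in J$ *match* if they have the same characteristic polynomial in each block. The map $\mathrm{LJ}$ is characterised by $\Theta_\rho(m)=e(J)\Theta_{\mathrm{LJ}(\rho)}(j)$ for matching elements [Bad07, Prop. 3.3]. Every $f\in C_c^\infty(J)$ has a *transfer* $f^*\in C_c^\infty(M)$ [Bad03, Thm. 3.2]. This means that, for regular semisimple $m$, the integral $O_m(f^*)$ equals $O_j(f)$ if some $j$ matches $m$, and is zero otherwise. By (5.1.1),
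$$\operatorname{tr}(f^*\mid\rho)=e(J)\operatorname{tr}(f\mid\mathrm{LJ}(\rho)). \tag{5.1.2}$$

Call $m=(m_i)\in M$ *acceptable* if, for $i<i'$, every eigenvalue of $m_i$ has larger valuation than every eigenvalue of $m_{i'}$. Such an element contracts $N$. Casselman's theorem states that a character value at a regular semisimple element is unchanged on passing to the Jacquet module of the parabolic subgroup contracted by that element ([Cas77], [MS12, §7]). Applied to both $G_x$ and $M$, it gives
$$\Theta_\pi(m)=\Theta_{\pi_N}(m)\qquad\text{for regular acceptable }m. \tag{5.1.3}$$

The next statement is the regular case of [HT01, Lem. V.5.2]. We construct the function explicitly, by Harish-Chandra's method of descent.

**Proposition 5.2.** *Let $f\in C_c^\infty(M)$ be supported on acceptable elements. There is $\tilde f\in C_c^\infty(G_x)$ such that*
$$O_g(\tilde f)=O_g^M(f)\qquad\text{and}\qquad\operatorname{tr}(\tilde f\mid\pi)=\operatorname{tr}(f\mid\delta^{-1}\otimes\pi_N)$$
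*for all regular $g\in G_x$ and all irreducible smooth representations $\pi$ of $G_x$.*

*Proof.* Let $M^+$ be the set of acceptable elements, and $G^+$ the set of their $G_x$-conjugates. The set $G^+$ is open, as it is defined by requiring certain breaks in the Newton polygon of the characteristic polynomial.

For $g\in G^+$, factor that polynomial at these breaks. This decomposes $F_x^n$ into $g$-stable subspaces, which depend continuously on $g$ by Hensel's lemma. We obtain a continuous equivariant map $G^+\to G_x/M$ whose fibre over the base point is $M^+$. Hence $(y,m)\mapsto ymy^{-1}$ is a homeomorphism $G_x\times^MM^+\to G^+$. In particular, the $M$-classes in $M^+$ correspond bijectively to the $G_x$-classes in $G^+$, with the same centralisers.

Choose $\alpha\in C_c^\infty(G_x)$ of integral $1$. Define $\tilde f$ to be zero outside $G^+$, and put
$$\tilde f(ymy^{-1})=\int_M\alpha(yh)f(h^{-1}mh)\,dh\qquad(y\in G_x,\ m\in M^+).$$
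This is well defined, locally constant and compactly supported. For regular $m\in M^+$ with centraliser $Z$,
$$O_m(\tilde f)=\int_{Z\backslash M}f(h^{-1}mh)\int_{G_x/Z}\int_Z\alpha(yth)\,dt\,dy\,dh=O_m(f).$$
This proves the first identity. As $m$ contracts $\operatorname{Lie}N$ and expands the opposite nilradical, we have $|D_{G_x}(m)|=|D_M(m)|\,\delta(m)^{-1}$. The second identity now follows from (5.1.1) and (5.1.3). ∎

**5.3. Background on Iwahori invariants.** Let $v$ be a place where $D$ splits. Let $B=AU$ be the upper triangular subgroup of $\mathrm{GL}_n(F_v)$, with $A$ the diagonal torus, and let $I$ be the standard Iwahori subgroup. We need two classical facts.

(a) Let $t=\operatorname{diag}(\varpi_v^{\lambda_1},\dots,\varpi_v^{\lambda_n})$ with $\lambda_1\ge\dots\ge\lambda_n$. For admissible $\rho$, the projection $\rho^I\to(\rho_U)^{A(O_v)}$ is bijective and carries the action of $\mathbf 1_{ItI}$ to that of $\operatorname{vol}(ItI)\,t$ [Cas80, §2].

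(b) Every irreducible unramified representation is the unique irreducible subrepresentation of $\operatorname{Ind}_B^{\mathrm{GL}_n}\chi$, for some unramified character $\chi$. This is dual to its description as the Langlands quotient of an unramified principal series (*cf.* [Kud94]). We use unnormalised induction.

**Proposition 5.4.** *Attach a complex number $c(\Pi)$ to each irreducible admissible representation $\Pi$ of $G(\mathbb A^{\mathbf x})$. Assume that, for each compact open subgroup, only finitely many $\Pi$ with $c(\Pi)\ne0$ have non-zero invariants. If $\sum_\Pi c(\Pi)\operatorname{tr}(f\mid\Pi)=0$ for all regular $f$, then all $c(\Pi)$ vanish.*

*Proof.* Fix $\Pi$, and choose a split place $v\notin\mathbf x$ where $\Pi_v$ is unramified. Take $t$ as in (a), with $\lambda_1>\dots>\lambda_n$.

Every element of $ItI$ is conjugate to $tu$ for some $u\in I$. The principal minors of $u$ are units, so the sum of the principal $j\times j$ minors of $tu$ has valuation $\lambda_{n-j+1}+\dots+\lambda_n$. Hence the eigenvalues of $tu$ have the distinct valuations $\lambda_i$. Thus every function $f^v\otimes\mathbf 1_{ItI}$ is regular.

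Fix a level $K^v$ at which $\Pi^v$ has invariants. Only finitely many representations contribute at level $K^vI$. By linear independence of characters away from $v$, we obtain a finite relation
$$\sum_\rho c(\Pi^v\otimes\rho)\operatorname{tr}(\mathbf 1_{ItI}\mid\rho)=0$$
for all such $t$. These $t$ form a semigroup that generates $A/A(O_v)$ as a group, so distinct unramified characters are linearly independent on it. By (a), every unramified character $\chi$ therefore satisfies
$$\sum_\rho c(\Pi^v\otimes\rho)\,[\rho_U:\chi]=0,$$
where the bracket denotes the Jordan–Hölder multiplicity.

Choose $\chi$ as in (b) for $\Pi_v$. As $A$ is commutative, $\chi$ occurs in $\rho_U$ if and only if it is a quotient of $\rho_U$. By Frobenius reciprocity this means that $\rho$ embeds in $\operatorname{Ind}\chi$, that is, $\rho\cong\Pi_v$. So the last relation gives $c(\Pi)=0$. ∎

## 6. Proof of the main result

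**6.1. Proof of Thm. 1.1.** By §3.4 and linearity, it suffices to treat $f=f^{\mathbf x}\prod_xf_x\in C_c^\infty(\mathbb J)$. Fix the $f_x$, choose transfers $f_x^*$, and put $f^*=f^{\mathbf x}\prod_xf_x^*$.

Let $\mathscr A'$ be the Jacquet module of $\mathscr A$ with respect to $\prod_xN_x$, twisted by $\prod_x\delta_x^{-1}$. Jacquet functors preserve admissibility, so $\mathscr A'$ is an admissible representation of $G(\mathbb A^{\mathbf x})\times\prod_xM_x$. By (5.1.2), the right-hand side of the theorem has finitely many non-zero terms and equals $\operatorname{tr}(f^*\mid\mathscr A')$. We must show that
$$\operatorname{tr}(f\mid H)=\operatorname{tr}(f^*\mid\mathscr A'). \tag{6.1.1}$$

Assume first that $f^{\mathbf x}$ is regular, and let $s\gg0$. The element $z_x$ is central in both $M_x$ and $J_x$, so $(f_x^*)_s$ is a transfer of $(f_x)_s$. By the description of $z_x$ in §3.2, the function $(f_x^*)_s$ is supported on acceptable elements. Let $\tilde f_x$ be attached to it by Prop. 5.2, and put $\tilde f=f^{\mathbf x}\prod_x\tilde f_x$. For regular $g\in G_x$ we have
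$$O_g(\tilde f_x)=O_g^{M_x}((f_x^*)_s)=O_g^{J_x}((f_x)_s).$$
Together with §4.2, this gives $O_{\zeta a}(\tilde f)=O^{\mathbb J}_{\zeta a}(f_s)$ for all regular $a\in D^\times$ and all $\zeta\in\Xi$.

Since $\tilde f$ is regular, the Selberg trace formula for the compact quotient $G(F)\Xi\backslash G(\mathbb A)$ reads
$$\operatorname{tr}(\tilde f\mid\mathscr A)=\sum_{[a]}\sum_{\zeta\in\Xi}\mu(a)\,O_{\zeta a}(\tilde f),$$
with $[a]$ running over the regular classes. Cor. 4.4 and Prop. 5.2 now give
$$\operatorname{tr}(f_s\mid H)=\operatorname{tr}(\tilde f\mid\mathscr A)=\operatorname{tr}((f^*)_s\mid\mathscr A')\qquad(s\gg0).$$
As $z$ is central and the representations are admissible, both outer terms are finite linear combinations of functions $s\mapsto\lambda^s$ with $\lambda\in\mathbb C^\times$. They therefore agree for all $s\in\mathbb Z$. Taking $s=0$ proves (6.1.1) for regular $f^{\mathbf x}$.

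Finally, let $f^{\mathbf x}$ vary. Decompose the traces on the $H^i$ and on $\mathscr A'$ according to irreducible constituents. The difference of the two sides of (6.1.1) then has the form $\sum_\Pi c(\Pi)\operatorname{tr}(f^{\mathbf x}\mid\Pi)$. As the $f_x$ and $f_x^*$ are fixed, admissibility gives the finiteness condition of Prop. 5.4. Hence all $c(\Pi)$ vanish, and (6.1.1) holds for every $f^{\mathbf x}$. ∎

**Remark 6.2.** In [HK, (9.3.1)], the local factor of $\operatorname{Red}$ is $e(J_x)\cdot\mathrm{LJ}$ applied to the unnormalised Jacquet module for the parabolic subgroup opposite to $P_x$. The choice of parabolic subgroup is a convention. If correspondences act by push-forward instead of pull-back, then $H^i$ is replaced by its contragredient, and Thm. 1.1 holds with $N_x$ and $\delta_x$ formed from the opposite subgroup.

The modulus character and the sign are not conventions. Take $n=2$ and two legs, with slopes $(1,0)$ and $(-\tfrac12,-\tfrac12)$. Then the $Y_K$ are curves and $\prod_xe(J_x)=-1$. The trace map on $\mathrm H^2_c$ gives a constituent of $H^2$ on which $G(\mathbb A^{\mathbf x})$ acts trivially. By (3.2.1), the element $z$ acts on it by $q^r$, an eigenvalue that cannot occur in lower degree.

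By weak approximation, the only automorphic $\pi$ with trivial $\pi^{\mathbf x}$ is the trivial one. In Thm. 1.1 it contributes the character $\prod_x\delta_x^{-1}$ with coefficient $+1$, and this character takes the value $q^r$ at $z$, as required. With the printed definition it would contribute the trivial character with coefficient $-1$.
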